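# Low-Temperature Expansion to All Orders for the Open Anisotropic Spin-1/2 Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the exact boundary free energy $F_B$ of the open spin-1/2 Heisenberg chain with anisotropy $\cos\gamma$, $0<\gamma<\pi/2$, to all orders at low temperature. The boundary magnetic field is arbitrary and the bulk field is zero. We show that $[F_B(T)-F_B(0)]/T$ is an asymptotic series in $T$ and $T^\mu$, $\mu=2\gamma/(\pi-\gamma)$, in which no term is odd in both variables. The coefficients of $T^\mu$, $T$, $T^2$ and $T^{1+2\mu}$ are found in closed form. The $T^2$ term does not depend on the boundary field. At one strength of the longitudinal field all odd powers of $T^\mu$ cancel. For a transverse field the expansion settles the form of the leading correction to the boundary entropy, which was known from numerical fits.

---

A non-magnetic ion cuts a spin chain in two, and each new end contributes to the thermodynamics. In a gapless chain this contribution is non-analytic in the temperature. The standard model for it is

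$$H=\sum_{n=1}^{N-1}\left(S^x_nS^x_{n+1}+S^y_nS^y_{n+1}+\cos\gamma\,S^z_nS^z_{n+1}\right)+\mathbf h\cdot(\mathbf S_1+\mathbf S_N),\tag{1}$$

whose free energy is $Nf+2F_B+o(1)$ as $N\to\infty$. We take $0<\gamma<\pi/2$, $h_y=0$, and write

$$\nu=\frac\pi\gamma,\quad \xi=\nu-1,\quad K=\frac\nu\xi,\quad \mu=\frac2\xi=2K-2,\quad v=\frac\nu2\sin\gamma,$$
$$h_x=\frac{\sin\gamma}{2\sin\alpha\cosh\beta},\qquad h_z=\tfrac12\sin\gamma\cot\alpha\tanh\beta,\qquad 0<\alpha<\pi .\tag{2}$$

A longitudinal field corresponds to $\beta=\infty$, and a free end has in addition $\alpha=\pi/2$.

De Sa and Tsvelik$^1$ found that the boundary specific heat behaves as $T^\mu$ for $\gamma<\pi/3$, and attributed this to an underscreened spin. Fujimoto and Eggert$^2$ and Furusaki and Hikihara$^3$ traced the same power to the bulk umklapp operator. Using Lukyanov's coupling constant$^4$ they obtained its amplitude for a free end. This first-order field theory does not fix the term of the entropy linear in $T$.$^5$ The zero-temperature entropies follow from conformal field theory.$^6$

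Building on Ref. 7, Pozsgay and Rákos$^8$ expressed $F_B$ exactly through Fredholm determinants. Most recently Sun, Qiao, Cao and Yang$^9$ evaluated this expression numerically at low temperatures. They describe the leading correction in a transverse field as a long-standing open question, and obtain its form from fits.

Here we expand the exact expression analytically. We shall show that

$$\ln Z\equiv-\frac{F_B(T)-F_B(0)}{T}\sim\ln g+\sum_{\substack{m,n\ge0,\ m+n>0\\ mn\ \text{even}}}c_{mn}\left(\frac Tv\right)^{m+n\mu}\tag{3}$$

for every fixed boundary field. The series is asymptotic and can be differentiated term by term. Its coefficients are given in Eqs. (28)–(30). We write the formulae for irrational $\nu$. For rational $\nu$ terms with equal exponents are added, and if some $n\mu$ is an odd integer the coefficients become polynomials in $\ln T$.

The exact solution is formulated in terms of an odd counting function $z(x)$, which decays exponentially at infinity and satisfies$^{10}$

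$$z=z_d+G*s,\qquad z_d(x)=-\frac{v}{T\sinh x},\qquad s=z-2\pi\mathcal N .\tag{4}$$

Here $*$ is convolution and $\mathcal N(x)$ is the integer nearest to $z(x)/2\pi$, so $|s|\le\pi$. The Bethe roots $x_j=\nu\lambda_j>0$ solve $z(x_j)=-\pi(2j-1)$, and $-\mathcal N(x)$ counts the roots to the right of $x>0$. We need two kernels, with Fourier transforms

$$\hat G=2r(k)\sinh\frac{\pi(\xi-1)k}{2},\qquad \hat{\mathcal K}=\frac{\hat G}{1-\hat G},\qquad r(k)=\frac1{4\sinh\frac{\pi\xi k}2\cosh\frac{\pi k}2}.\tag{5}$$

The function $G(x)$ is positive on the real axis and analytic for $|{\rm Im}\,x|<\pi$. Also $0<\hat G<\frac12$ and $1-\hat G(0)=K/2$. With $\lambda=x/\nu$, define

$$Q(w)=\prod_j\Big(1-\frac{\sinh^2\lambda_j}{\sinh^2w}\Big),\qquad \omega(x)=\frac{\exp\{\frac{i\sin\gamma}{4T}[\coth\lambda-\coth(\lambda+i\gamma)]\}}{Q(\lambda)Q(\lambda+i\gamma)} .\tag{6}$$

The product form of Eq. (4) is $e^{iz(x)}=\omega(x-i\pi)/\omega(x)$.

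The result of Ref. 8 is restated in Eqs. (2.33) and (2.34) of Ref. 9. When its contour integrals are written as sums over roots, it reads

$$e^{-2F_B/T}=\frac12\,e^{-(f+{\rm const})/T}\,\frac{Q(i\alpha)^2\,Q(\beta+\frac{i\pi}2)^2}{Q(\frac{i\gamma}2)\,Q(\frac{i\gamma+i\pi}2)\,Q(i\gamma)\,Q(\frac{i\pi}2)}\;\mathcal D,\tag{7}$$

$$f=f|_{T=0}+\frac T\pi\int_0^\infty\frac{s\,dx}{\sinh x},\qquad \mathcal D=\frac{\det(1+\mathcal K^+\mathsf n)}{\det(1+\mathcal K^-\mathsf n)},\qquad \mathsf n=\sum_j\frac{2\pi\delta(x-x_j)}{z'(x_j)} .\tag{8}$$

The operators act on $x>0$, with $\mathcal K^\pm(x,y)=\mathcal K(x-y)\pm\mathcal K(x+y)$. Here and below "const" is independent of $T$.

Equations (4)–(8) are our starting point. Their derivation uses the usual assumptions of the quantum transfer matrix method on the dominant eigenstate and on the order of limits. We take them as given and make no further assumption.

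The products in Eq. (7) are linear functionals of $s$. Write $\ln Q$ as an integral over $d\mathcal N$, integrate by parts, and use $2\pi\mathcal N=z_d-s+G*s$. For $|{\rm Im}\,u|<\pi\nu/2$ this gives

$$\ln Q\Big(\frac{i\pi}2+\frac u\nu\Big)=\frac{\rm const}T+\int_0^\infty[R(x-u)+R(x+u)]\,s\,dx,\qquad R(x)=\int\frac{dk}{2\pi}\,r(k)\sin kx .\tag{9}$$

The poles of $r$ in the upper half-plane are at $k=i\kappa$, where $\kappa$ is an odd integer $m$ or a multiple $n\mu$. Shifting the $k$ contour gives, as ${\rm Re}\,x\to+\infty$,

$$R(x)\sim\frac1{4\pi\xi}+\sum_\kappa\rho_\kappa e^{-\kappa x},\qquad G(x)\sim\sum_\kappa G_\kappa e^{-\kappa x},\tag{10}$$

$$\rho_{n\mu}=\frac{(-1)^n}{2\pi\xi\cos\frac{\pi n\mu}2},\quad G_{n\mu}=\frac{\tan\frac{\pi n\mu}2}{\pi\xi},\quad \rho_m=\frac{(-1)^{(m+1)/2}}{2\pi\sin\frac{\pi\xi m}2},\quad G_m=-\frac1\pi\cot\frac{\pi\xi m}2 .$$

When $n\mu=m$ the pole is double and its coefficient is linear in $x$. This is the only source of logarithms.

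Put $\epsilon=e^{-L}=T/2v$ and $x=L+t$. As $T\to0$, Eq. (4) formally becomes

$$z_0(t)=-e^{-t}+G*s_0 ,\tag{11}$$

where $s_0$ is the sawtooth of $z_0$. We construct its solution from the two-dimensional oscillator with potential $r^\mu$, following Dorey and Tateo and Bazhanov, Lukyanov and Zamolodchikov.$^{11}$ The usual argument needs $\mu>2$, while here $\mu<2$, so we give the details. Consider

$$\psi''=P\psi,\quad P=e^{2Ky}+p^2e^{2y},\quad \zeta p^\nu=e^{-u},\quad \zeta=2\int_0^1\!\sqrt{1-r^\mu}\,dr=\frac{\sqrt\pi\,\Gamma(\frac{\nu+1}2)}{\Gamma(\frac\nu2+1)} .\tag{12}$$

For $|\arg p|\le\pi/2$, let $\psi(y;p)$ be the solution that behaves as $P^{-1/4}\exp(-\int_{-\infty}^y\sqrt P)$ at $y\to+\infty$. At $y\to-\infty$ it behaves as $a-by$, and we set $X(u)=\sqrt{\pi/2}\,b$.

The zeros of $X$ are at $p^2=-E_j$, where $E_j>0$ are the $s$-wave levels. The standard WKB estimates$^{12}$ show that $X$ has finite exponential order in $p$. Comparison with Bessel's equation gives $X=1+O(1/p)$ in closed subsectors of ${\rm Re}\,p>0$, and $X\to\sqrt K$ with power corrections as $p\to0$. We claim that Eq. (11) is solved by

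$$z_0(t)=-e^{-t}+2\,{\rm Im}\ln X\big(t-\tfrac{i\pi}2(\nu-2)\big).\tag{13}$$

To see this, fix $E>0$ by $\zeta E^{\nu/2}=e^{-t}$. The functions

$$\psi_0=e^{ie^{-t}/2}\,\psi(y;i\sqrt E),\qquad \psi_1=e^{-ie^{-t}/2}\,\psi\big(y-i\pi/K;\ i\sqrt E\,e^{-i\gamma}\big)$$

both solve Eq. (12) with $p^2=-E$. Beyond the turning point $y_0$ they behave as $P^{-1/4}e^{-\int_{y_0}^y\sqrt P}$ and $iP^{-1/4}e^{\int_{y_0}^y\sqrt P}$. Hence $\psi_0$ is real, ${\rm Re}\,\psi_1=\tau\psi_0$ for some real $\tau$, and the Wronskian of $\psi_0$ and ${\rm Im}\,\psi_1$ equals 2.

The number $\tau$ never vanishes. If it did, $\chi=i\psi_1$ would have real $a$ and $b$. On a line ${\rm Im}\,y=\vartheta$ with $\pi/2K<\vartheta<\pi/2$, the function $\chi$ decays at $+\infty$ and ${\rm Im}\,P<0$. Thus ${\rm Im}(\bar\chi\chi')$ decreases strictly to zero along this line. But its value at $-\infty$ is $-b^2\vartheta\le0$, which is a contradiction.

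Let $a_0,b_0$ and $a_1,b_1$ be the coefficients of $\psi_0$ and ${\rm Im}\,\psi_1$. By Eq. (13), $\cot(z_0/2)=\tau b_0/b_1$, so $z_0$ is an odd multiple of $\pi$ exactly at $E=E_j$. At these points the Wronskian gives $a_0b_1=-2$, and Green's identity gives $a_0\partial_Eb_0=-\int e^{2y}\psi_0^2\,dy$. All crossings are therefore transversal and have the same direction. Since $z_0$ runs from $-\infty$ to $0$, it has $z_0'>0$ at the roots, and $-\mathcal N_0$ counts the levels below $E$.

On the edge of the strip we then have

$$2\,{\rm Im}\ln X(t-\tfrac{i\pi\nu}2)=-e^{-t}-2\pi\mathcal N_0=s_0-\phi,\qquad \phi=z_0+e^{-t}.$$

The integral $\frac1{2\pi\nu}\int[\tanh\frac{t-u}\nu-1](s_0-\phi)\,dt$ has the same imaginary part on both edges. Its difference from $\ln X$ is entire in $p^2$, and is a polynomial by Hadamard's theorem. This polynomial vanishes at $p\to+\infty$, so it is zero. Inserting the integral in Eq. (13) gives $\phi=\mathcal K*(s_0-\phi)$, which is Eq. (11). It also gives

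$$\ln X(u)=\int[R(t-u)-R(\infty)]\,s_0(t)\,dt .\tag{14}$$

Integrals with the oscillating function $s$ are estimated by deforming the contour. Let $\mathcal C$ come from the left along ${\rm Im}\,t=\theta$, descend to the real axis at a fixed point beyond the last root of $z_0$, and follow the axis to $+\infty$. For small $\theta$ the function $1+e^{iz_0}$ has no zeros between $\mathcal C$ and the axis. Put $\ell=\ln(1+e^{iz})$ and $\mathsf m=1-\mathsf n$. For real analytic $F$,

$$\int Fs\,dt=2\,{\rm Im}\int_{\mathcal C}F\ell\,dt,\qquad \int F\,\mathsf m\,dt=2\,{\rm Re}\int_{\mathcal C}\frac{F\,e^{iz}}{1+e^{iz}}\,dt .\tag{15}$$

On the left part of $\mathcal C$ we have $e^{iz_0}=O(\exp(-ce^{-{\rm Re}\,t}))$, so $F$ may grow exponentially there.

The same formulae hold at low $T$ for integrals over $x>0$. They require only that $z-z_d$ is real analytic and bounded in a strip, and that $z-z_0$ is small for ${\rm Re}\,t>-L/2$. In this case $\mathcal C$ starts at $x=0$ and first rises to $x=i\theta$. Its part with ${\rm Re}\,t<-L/2$ contributes $O(e^{-c/\sqrt T})$, and we call such terms negligible.

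The basic quantities are the moments

$$J_\kappa=\int_{x>0}e^{-\kappa t}s\,dt .$$

Their values $J^0_\kappa$ for $z_0$ are the local and dual nonlocal charges of Ref. 13, up to normalization. We need two of them.

The first follows from the dilogarithm identity.$^{10}$ Multiply the derivative of Eq. (11) by $s_0$ and integrate. The term with $G'$ drops out because $G'$ is odd, and

$$J_1^0=2\,{\rm Im}\int_{\mathcal C}\ln(1+e^{iz_0})\,dz_0=-\frac{\pi^2}6 .\tag{16}$$

For the second, Eq. (14) gives $\ln X\sim\sum\rho_\kappa J^0_\kappa e^{\kappa u}$ as $u\to-\infty$. A shift of $y$ turns $P$ into $e^{2y}+\eta e^{2Ky}$, with $\eta=(\zeta e^u)^\mu$. If $\mathcal G(y)$ is the diagonal Green function, then

$$\partial_\eta\ln X=\int e^{2Ky}\Big[\mathcal G-\frac1{2\sqrt P}\Big]dy .$$

For $y>0$ the bracket equals $(5P'^2-4PP'')/64P^{7/2}+O(P^{-5/2})$, uniformly in $\eta$. When $\mu<1$, dominated convergence gives the limit at $\eta\to0$ as a Mellin integral of Bessel functions:

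$$\int_0^\infty r^{2K-1}\Big[{\rm I}_0(r){\rm K}_0(r)-\frac1{2r}\Big]dr=2^\mu\,\frac{\Gamma(K)^2\,\Gamma(1-2K)}{\Gamma(1-K)^2}.$$

When $1<\mu<2$ we first subtract the displayed WKB term. Its integral is proportional to $\eta^{1/\mu-1}$ and accounts for the term $e^u$. The rest tends to the analytic continuation of the same Mellin integral. In both cases

$$\rho_\mu J_\mu^0=2^\mu A,\qquad A=\zeta^\mu\,\frac{\Gamma(K)^2\,\Gamma(1-2K)}{\Gamma(1-K)^2}.\tag{17}$$

Now we return to finite $T$. The remainders are controlled by a monotonicity inequality of Minty's type.$^{14}$ Let $W$ be the kernel with $\hat W=\hat G^{1/2}$; it is analytic for $|{\rm Im}\,x|<\pi/2$. For real $\sigma\in L^2(\mathbb R)$ put

$$M(\sigma)=\sigma-W*s[z_d+W*\sigma],$$

where $s[z]$ is the sawtooth of $z$. Equation (4) says that $M(\sigma)=0$ for $\sigma=W*s$.

Since $\mathcal N$ is a non-decreasing function of $z$, the differences for any two arguments obey $\delta z\,\delta s\le(\delta z)^2$. Therefore

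$$\langle\delta\sigma,\delta M\rangle\ge\|\delta\sigma\|^2-\|W*\delta\sigma\|^2\ge\tfrac12\|\delta\sigma\|^2,\qquad\text{so}\qquad \|\delta\sigma\|\le2\|\delta M\| .\tag{18}$$

Thus any approximate solution is as close to the true one as its residual is small. Similarly, since $\mathsf n\ge0$,

$$1-W\mathsf mW\ \ge\ 1-G\ \ge\ \tfrac12\tag{19}$$

on $L^2(\mathbb R)$, both for $z_0$ and at finite $T$. The operator $W\mathsf mW$ is bounded by Eq. (15).

Using the oddness of $s$ and Eq. (10), we write Eq. (4) as

$$z=-e^{-t}+e(t)+\int_{x'>0}G(t-t')s(t')\,dt',\qquad e(t)\sim-\sum_{m=3,5,\dots}\epsilon^{m-1}e^{-mt}-\sum_\kappa G_\kappa\epsilon^{2\kappa}J_\kappa e^{-\kappa t}.\tag{20}$$

Only powers of $\epsilon^2$ and $\epsilon^{2\mu}$ occur. Insert a series $z=z_0+\sum\epsilon^az_a$ in these powers and expand $\ell$ on $\mathcal C$.

At order $a$ the source $e_a$ is fixed by lower orders. Setting $z_a=e_a+W*\sigma_a$, we obtain an equation for $(1-W\mathsf m_0W)\sigma_a$ with a known right-hand side. That side is in $L^2$, because the growth of the sources at $t\to-\infty$ is always multiplied by $e^{iz_0}$. By Eq. (19) every order has a unique solution.

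Truncate the resulting series for $\ell$ at order $B$ and call it $\ell^B$. Define

$$\Sigma(t)=2\,{\rm Im}\int_{\mathcal C}W(t-t')\ell^B(t')\,dt',\qquad \tilde\sigma(x)=\Sigma(x-L)-\Sigma(-x-L),$$

and let $\tilde z=z_d+W*\tilde\sigma$. For ${\rm Re}\,t>-L/2$ the difference $\tilde z-z_0$ is uniformly small, so Eq. (15) applies to $\tilde z$.

In that region Taylor's formula shows that $\ln(1+e^{i\tilde z})-\ell^B$ is $O(\epsilon^{B'})$ for any $B'<B$. This bound holds with a weight that decays faster than any exponential on the left. On the real part of $\mathcal C$ it holds in $L^2$ for the imaginary part. For ${\rm Re}\,t<-L/2$ both functions are negligible.

Hence $\|M(\tilde\sigma)\|=O(\epsilon^{B'})$. By Eq. (18), $z-\tilde z=O(\epsilon^{B'})$ uniformly and in $L^2$ on a strip containing $\mathcal C$. Since $B$ is arbitrary, every $J_\kappa$ with $\kappa>0$ has a complete expansion in $\epsilon^2$ and $\epsilon^{2\mu}$.

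The same is true of the response functions

$$\Theta_{\kappa\kappa'}=\int e^{-(\kappa+\kappa')t}\,\mathsf m\,dt+\big\langle W\mathsf me^{-\kappa t},\,(1-W\mathsf mW)^{-1}W\mathsf me^{-\kappa't}\big\rangle ,\tag{21}$$

because $\mathsf m$ enters them only through Eq. (15). Differentiating Eq. (11) in $t$ shows that the response to the source $e^{-t}$ is $z_0'$. Therefore $\Theta^0_{\kappa1}=\Theta^0_{1\kappa}=\kappa J^0_\kappa$, and in particular

$$\Theta^0_{11}=-\frac{\pi^2}6,\qquad J_1=J_1^0-\mu G_\mu(J_\mu^0)^2\epsilon^{2\mu}+O(\epsilon^2+\epsilon^{4\mu}).\tag{22}$$

The moment $J_0$ is fixed by a sum rule, which is a form of the quantum Wronskian relation.$^{13}$ The function $\omega$ has period $i\pi\nu$ and tends to 1 as ${\rm Re}\,x\to+\infty$. Its poles at $x_j$ and $x_j-i\pi$ have opposite residues, because $e^{iz(x_j)}=-1$. Hence its integral over a vertical period at ${\rm Re}\,x=x_0>0$ equals $i\pi\nu$. We evaluate this integral at a point $x_0\approx L/4$ which is not a root.

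For $0<{\rm Im}\,x<\pi\xi$, Eq. (9) gives

$$\ln\omega(x)=-\frac1{2\pi\xi}\int_0^\infty\Big[\coth\frac{y-x}\xi+\coth\frac{y+x}\xi\Big]s(y)\,dy .$$

The terms proportional to $1/T$ reduce to the residue of $z_d$ at the origin and cancel the numerator in Eq. (6). Move the $y$ integration to $\mathcal C$ and drop the negligible part. This defines a function $\tilde\omega$ which is analytic for $|{\rm Re}\,x|<L/2$ and has period $i\pi\xi$.

Up to negligible relative errors, there are three contributions. For $\theta<{\rm Im}\,x<\pi\xi-\theta$ we have $\omega=\tilde\omega$. For $|{\rm Im}\,x|<\theta$ the deformation picks up the pole at $y=x$, and

$$\omega(x)+\omega(x-i\pi)=(1+e^{iz})\,\omega=\tilde\omega .$$

For $-\pi+\theta<{\rm Im}\,x<-\theta$ the function $\omega(x)=e^{iz(x+i\pi)}\omega(x+i\pi)$ is negligible.

These pieces cover one period of $\omega$. The mean of $\tilde\omega$ over its own period is therefore $\nu/\xi=K$. Expanding the hyperbolic cotangents, we get

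$$K\,e^{J_0/\pi\xi}\sim\int_0^{2\pi}\frac{d\varphi}{2\pi}\exp\Big[-\frac2{\pi\xi}\sum_{n\ge1}\epsilon^{n\mu}J_{n\mu}\cos n\varphi\Big].\tag{23}$$

Only even powers of $\epsilon^\mu$ survive the average, and there is no pure power of $\epsilon^2$. The series begins as

$$\frac{J_0}{\pi\xi}=-\ln K+\Big(\frac{J^0_\mu}{\pi\xi}\Big)^2\epsilon^{2\mu}+\dots\tag{24}$$

It remains to expand the determinants. We work on the Sobolev space $H^1(0,\infty)$, where $\mathcal K^\pm\mathsf n$ is of trace class. Let $G_{\rm T}(x,y)=G(x-y)$, $G_{\rm H}(x,y)=G(x+y)$ and $G^\pm=G_{\rm T}\pm G_{\rm H}$. The operators $G^\pm$ and $\mathcal K^\pm$ are convolutions restricted to even or odd functions. Hence

$$(1-G^\pm)(1+\mathcal K^\pm\mathsf n)=1-G^\pm\mathsf m .$$

If $l(x)$ is the kernel of $\ln(1-G)$, then

$$\ln\det[(1-G^+)(1-G^-)^{-1}]=2\int_0^\infty l(2x)\,dx=\tfrac12\ln\tfrac K2 .$$

The operator $1-G_{\rm T}\mathsf m$ is invertible by Eq. (19). Multiplicativity of determinants gives

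$$\mathcal D=\sqrt{\frac2K}\;\frac{\det(1-Y)}{\det(1+Y)},\qquad Y=(1-G_{\rm T}\mathsf m)^{-1}G_{\rm H}\mathsf m .\tag{25}$$

Now write $G(x+y)$ as a Fourier integral along ${\rm Im}\,k=k_0$, with $0<k_0<\min(1,\mu)$. This represents $Y$ as an integral of rank-one operators, and

$${\rm Tr}\,Y^q=\int\prod_{j=1}^q\frac{dk_j}{2\pi}\,\hat G(k_j)\,\epsilon^{-2ik_j}\,\Theta_{-ik_j,-ik_{j+1}},\qquad k_{q+1}=k_1 .\tag{26}$$

By Eqs. (15) and (19), $\Theta$ is analytic for ${\rm Im}\,k>0$. It grows at most as $e^{\theta|{\rm Re}\,k|}$ in each argument, uniformly in $T$, while $\hat G$ decays as $e^{-\pi|{\rm Re}\,k|}$. Therefore $|{\rm Tr}\,Y^q|\le(C\epsilon^{2k_0})^q$, and only finitely many traces contribute at each order. Shifting the contours upwards gives a complete expansion of $\ln\mathcal D$ in $\epsilon^2$ and $\epsilon^{2\mu}$. In particular, ${\rm Tr}\,Y\sim\sum G_\kappa\epsilon^{2\kappa}\Theta_{\kappa\kappa}$.

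We can now collect the terms of Eq. (7). The four factors in its denominator correspond to $u=-i\pi\xi/2$, $i\pi/2$, $-i\pi(\xi-1)/2$ and $0$ in Eq. (9). Let $\delta=1$ for $h_x=0$, where $Q(\beta+i\pi/2)=1$, and $\delta=0$ otherwise. The boundary field enters only through $\delta$ and

$$\Phi_\kappa=\cos[\kappa\nu(\alpha-\tfrac\pi2)]+\cosh\kappa\nu\beta ,$$

where the second term is omitted if $h_x=0$. Using Eqs. (8)–(10) and (25), we obtain

$$2\ln Z\sim-\tfrac12\ln2K-\delta\,\frac{J_0}{\pi\xi}+\sum_\kappa C_\kappa\epsilon^\kappa J_\kappa-2\sum_{q\ \rm odd}\frac{{\rm Tr}\,Y^q}q,\tag{27}$$

$$C_{n\mu}=2\rho_{n\mu}\Big[2\Phi_{n\mu}-(1+(-1)^n)\big(1+\cos\tfrac{\pi n\mu}2\big)\Big],\qquad C_m=2\rho_m\Big[2\Phi_m-1-\cos\tfrac{\pi\xi m}2\Big]-\frac1\pi .$$

Every quantity here is a series in $\epsilon^2$ and $\epsilon^{2\mu}$, except for the explicit factor $\epsilon^\kappa$. That factor is a power of $\epsilon$ or of $\epsilon^\mu$, but never of both. This proves Eq. (3), including the rule that $mn$ is even. Equations (20), (23) and (26) determine every coefficient recursively.

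To justify differentiation, note that Eq. (15) makes $M$ analytic in $\sigma$ and $T$, and that its linearization has a uniformly bounded inverse. The solution therefore continues to a complex disc of radius $cT^2$ around each small $T$. It still decays exponentially beyond the last root, since $\int G<\frac12$. Thus $\ln Z$ is analytic and polynomially bounded in this disc, and each derivative is bounded by a fixed power of $1/T$. Interpolating between these bounds and a remainder of arbitrarily high order gives the expansions of the entropy and the specific heat.

From Eqs. (16), (17), (22) and (24) we find $g=(K/2)^{1/4}$ for $h_x=0$ and $g=(2K)^{-1/4}$ otherwise. The first coefficients are

$$c_{01}=2A\,\Phi_\mu,\qquad c_{10}=\frac\pi{24}\left[1+\frac{2\Phi_1-1-\cos\frac{\pi\xi}2}{\sin\frac{\pi\xi}2}\right],\qquad c_{11}=0,\tag{28}$$

$$c_{20}=-\frac\pi{24}\cot\frac{\pi\xi}2,\qquad c_{12}=\frac{24}\pi\sin(\pi\mu)\,A^2\,c_{10},\tag{29}$$

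$$c_{02}=\frac{4^{-\mu}}{\pi\xi}\left[\frac{\Phi_{2\mu}-1-\cos\pi\mu}{\cos\pi\mu}\,J^0_{2\mu}-\tan\frac{\pi\mu}2\,\Theta^0_{\mu\mu}\right]-2\delta A^2\cos^2\frac{\pi\mu}2 .\tag{30}$$

The numbers $J^0_{2\mu}$ and $\Theta^0_{\mu\mu}$ depend only on $\gamma$, and we have not found closed forms for them. The coefficient $c_{20}$ comes entirely from the Fredholm determinants and is the same for every boundary field.

At $\gamma=\pi/3$ the double pole of $r$ gives $R(x)-R(\infty)\simeq-xe^{-x}/2\pi^2$, and so

$$\ln Z=\ln g+\Phi_1\frac T{12v}\ln\frac1T+O(T).\tag{31}$$

The values of $g$ agree with Ref. 6, and $c_{01}$ at $\mathbf h=0$ agrees with Refs. 2 and 3. To our knowledge the remaining formulae and the structure of the full series are new.

Two further checks are available. First, perturbation theory around the XX chain with free ends gives, by Wick's theorem, the first-order correction to $\ln Z$ as

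$$\cos\gamma\Big[-\frac1{2\pi}+\Big(\frac\pi{12}-\frac16\Big)T-\frac\pi{12}T^2+\dots\Big].$$

Our formulae reproduce all three terms. The last is the sum of $\pi/12$ from $c_{20}$ and $-\pi/6$ from $c_{01}$, so it tests the determinants.

Second, Ref. 9 fits the entropy of a free end, in units where the temperature is four times ours. Its coefficient of $T$ at $\cos\gamma=0.3$ is $0.183457$, and we have $c_{10}/2v=0.18346$. Its coefficient of $T\ln(1/T)$ at $\cos\gamma=0.5$ is $0.032074$, and we have $1/24v=0.032075$.

For a longitudinal field, $\Phi_{n\mu}=\cos nK(\pi-2\alpha)$. Odd powers of $T^\mu$ enter Eq. (27) only through these factors with odd $n$. All of them vanish when

$$|h_z|=h^*=\tfrac12\sin\gamma\,\tan\frac{\pi-\gamma}4 .\tag{32}$$

For $\gamma<\pi/3$ the leading boundary specific heat is therefore positive for $|h_z|<h^*$ and negative for $|h_z|>h^*$. At $h^*$ the series contains only $T$ and $T^{2\mu}$, and the non-analytic terms can dominate only for $\gamma\le\pi/5$.

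For a purely transverse field, Eqs. (28) and (31) give the leading correction to the entropy. It is of order $T$ for $\cos\gamma<\frac12$, $T\ln(1/T)$ for $\cos\gamma=\frac12$, and $T^\mu$ for $\cos\gamma>\frac12$. This establishes the forms fitted in Ref. 9 and supplies their amplitudes.

The collapse of the entropy curves observed there has a simple origin. Let $T\to0$ with $u=\nu\beta-L$ fixed, that is, with $T/h_x^\nu$ fixed. Equations (9), (14) and (24) give

$$Z\to(2K)^{-1/4}X(u).\tag{33}$$

The function $X$ is the boundary sine-Gordon partition function,$^{13,15}$ as expected from the field theory of Ref. 6. The exponent of the collapse is exactly $\nu=\pi/\gamma$.

In conclusion, the non-analytic term found by de Sa and Tsvelik is the first member of a double series, which follows from the exact solution for every boundary field. The residual entropy is the conformal one, with no contribution from an underscreened spin. We have not shown that the series converges. The isotropic point and the susceptibility to a bulk field remain outside this analysis, the latter because Eq. (7) holds only in zero bulk field.

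---

1. P. A. de Sa and A. M. Tsvelik, Phys. Rev. B **52**, 3067 (1995).
2. S. Fujimoto and S. Eggert, Phys. Rev. Lett. **92**, 037206 (2004).
3. A. Furusaki and T. Hikihara, Phys. Rev. B **69**, 094429 (2004).
4. S. Lukyanov, Nucl. Phys. B **522**, 533 (1998).
5. J. Sirker and M. Bortz, J. Stat. Mech. P01007 (2006).
6. I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. **67**, 161 (1991); I. Affleck, J. Phys. A **31**, 2761 (1998).
7. F. Göhmann, M. Bortz and H. Frahm, J. Phys. A **38**, 10879 (2005); K. K. Kozlowski and B. Pozsgay, arXiv:1201.5884.
8. B. Pozsgay and O. Rákos, arXiv:1804.09992.
9. P. Sun, Y. Qiao, J. Cao and W.-L. Yang, arXiv:2612.09622.
10. A. Klümper, Z. Phys. B **91**, 507 (1993); C. Destri and H. J. de Vega, Nucl. Phys. B **438**, 413 (1995).
11. P. Dorey and R. Tateo, J. Phys. A **32**, L419 (1999); V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Phys. **102**, 567 (2001).
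12. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
13. V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Commun. Math. Phys. **190**, 247 (1997); Nucl. Phys. B **549**, 529 (1999).
14. G. J. Minty, Duke Math. J. **29**, 341 (1962).
15. P. Fendley, H. Saleur and N. P. Warner, Nucl. Phys. B **430**, 577 (1994).
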